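# Resolving Feshbach multiplets of any partial wave at low collision energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Feshbach resonance (FR) in partial wave $l$ splits into $l+1$ lines. Cooling sharpens these lines, but in free space it also lengthens the time needed to tunnel through the centrifugal barrier, as $\epsilon^{-(l+1/2)}$ at collision energy $\epsilon$. We show that harmonic confinement removes this power law for every $l\ge2$ and every line. In a layer the tunneling time is independent of $\epsilon$ up to a squared logarithm, provided that for odd $l$ the two species are slightly offset. In a tube it grows only as $\epsilon^{-1/2}$. We derive the times for any field direction in a two-channel model, with errors of second order in the interaction range that are uniform down to threshold. For $^{85}$Rb-$^{87}$Rb in 100-kHz tubes, the predicted $f$-wave times at 400 nK fall from $9.5\times10^3$ s to between 0.7 and 3.5 s.

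---

Feshbach resonances with nonzero angular momentum in both the open and the closed channel give resonant control of anisotropic interactions between ultracold atoms [1]. Their fingerprint is a multiplet. The spin-spin interaction shifts the molecular sublevel $m$ in proportion to $l(l+1)-3m^2$, producing $l+1$ lines with spacings $1:3:5:\cdots$. After the $p$-wave doublet [2], Cui *et al.* [3] resolved the $d$-wave triplet in a $^{85}$Rb-$^{87}$Rb mixture and confirmed the ratio $1:3$.

The same work identified an obstacle to going further. The lines separate only in a cold gas, where tunneling is slow. The tunneling time is 0.54 s for the $d$ wave at 400 nK, and 74 s for the $f$ wave at 1.6 μK. Cui *et al.* concluded that the triplet is unobservable much below 400 nK, and did not expect a resolved quartet. Yao *et al.* [4] saw the $|m|=1,2$ lines of a $^{41}$K triplet vanish on cooling to a pure condensate. To our knowledge, no resolved $f$-wave quartet has been reported.

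Confinement is known to change threshold scattering [5]. For $p$-wave FRs, lattices select components of the doublet [6], the field direction tunes their strengths [7], and transverse excitation produces effective $s$-wave scattering [8]. Planar resonances with nonzero angular momentum were treated in Ref. [9], and offset layers with $s$-wave interactions in Ref. [10]. The closest work treats higher partial waves in tubes, for isotropic interactions, by a local frame transformation [11,12].

This Letter derives the tunneling time of every component of every multiplet with $l\ge2$, in layers and in tubes. The threshold exponent becomes independent of $l$, which lifts the low-temperature requirement of Ref. [3]. The results also correct the frame-transformation coupling for $l\ge4$. They are theoretical, and no experiment or simulation is reported.

Consider two atomic species with reduced mass $\mu$ and a common trap frequency $\omega$. Their relative motion has $H_0=p^2/2\mu+U$, where

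$$U_{\rm layer}=\tfrac12\mu\omega^2(z-z_0)^2,\qquad U_{\rm tube}=\tfrac12\mu\omega^2\rho^2 .$$

Here $z_0$ is the offset between the two trap minima. The magnetic field makes an angle $\theta$ with the $z$ axis. We write $a=\sqrt{\hbar/\mu\omega}$, $\delta=z_0/a$ and $x=ka$, where $\epsilon=\hbar^2k^2/2\mu$ is the energy above the lowest trap mode.

The open channel contains a bounded isotropic potential $V$ of range $R$. It has scattering length $a_s>0$ and no zero-energy resonance or bound state. The closed-channel states couple to it through $\chi_m=\chi(r)Y_{lm}(\hat{\mathbf r})$, with the same range and with $m$ referred to the field. The coupling may have any strength, so broad and narrow FRs are both included. As in Ref. [3], the spin-spin interaction enters through the molecular energies $E_m$. The small parameter is $\eta=R/a$.

The tunneling rate is the width of the resonance,

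$$\frac1{\tau_m}=\frac{2\pi}{\hbar}\sum_{\mathbf k}|M_m(\mathbf k)|^2\,\delta(\epsilon_k-\epsilon),\qquad M_m=\sqrt Z\,\langle\chi_m|\Psi_{\mathbf k}\rangle. \tag{1}$$

Here $\Psi_{\mathbf k}$ is the exact scattering state of $H_0+V$, and $Z$ is the closed-channel weight of the free molecule. In free space $M_m\to g\,\mathcal Y^*_{lm}(\mathbf k)$, with $\mathcal Y_{lm}(\mathbf k)=k^lY_{lm}(\hat{\mathbf k})$. This gives $1/\tau=g^2\mu k^{2l+1}/4\pi^2\hbar^3$, the threshold law used in Refs. [3,13]. We denote its value at $k=1/a$, that is at $\epsilon=\hbar\omega/2$, by $1/\tau_*$.

Our main result is

$$\text{layer:}\quad\frac{\tau_*}{\tau_m}=\sqrt\pi\,(2l+1)\,e^{-\delta^2}\sum_{j=-l}^{l}|d^l_{mj}(\theta)|^2\,|A_j|^2, \tag{2}$$

$$\text{tube:}\quad\frac{\tau_*}{\tau_m}=2(2l+1)\,|d^l_{m0}(\theta)|^2\,\frac{|A_0|^2}{x}. \tag{3}$$

Here $d^l_{mj}$ is a Wigner function and $j$ is the angular momentum about $z$. The amplitudes are the polynomials

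$$A_j^{\rm layer}=\sqrt{\frac{4\pi}{2l+1}}\,\big\langle\mathcal Y_{lj}(x,0,p-i\delta)\big\rangle_p,\qquad A_0^{\rm tube}=\mathrm{He}_l(x).$$

The average is over a standard Gaussian variable $p$, and $\mathrm{He}_l$ is the Hermite polynomial defined by $e^{xs-s^2/2}=\sum_l\mathrm{He}_l(x)s^l/l!$.

One channel also contains an $s$ wave: $j=0$ in the layer, and the even wave in the tube. There the background scattering replaces $A_0$ by

$$\tilde A_0=\frac{A_0+(a_s/a)(A_0I_0-I_l)}{1+(a_s/a)I_0}. \tag{4}$$

The functions $I_0$ and $I_l$ are the single integrals (S4) of the Supplemental Material. The combination $A_0I_0-I_l$ stays bounded as $x\to0$, while

$$I_0=\pi^{-1/2}e^{-\delta^2}(i\pi-2\ln x)+O(1)\ \ \text{(layer)},\qquad I_0=2i/x+O(1)\ \ \text{(tube)}.$$

The errors are uniform in $0<x\le1$. They are $O(\eta^2)$ in the numerator of Eq. (4), and of relative size $O(\eta^2)$ in its denominator. In the other channels they are $O(\eta^2x^{|j|})$ for the layer and $O(\eta^2x)$ for the tube.

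To derive Eqs. (2) and (3), set $\hbar=\mu=\omega=1$, so that $g^2=4\pi^2/\tau_*$. Define

$$\mathcal D_mf=\big[\mathcal Y^*_{lm}(-i\nabla)f\big]_{\mathbf r=0}.$$

This functional is proportional to the coefficient of $r^lY_{lm}$ in the Taylor series of $f$. It is unchanged if $f$ is multiplied by a smooth radial function equal to one at the origin, because terms of degree below $l$ contain no $Y_{lm}$. The Supplemental Material proves that, apart from the correction (4) and the stated errors, $M_m=g\,\mathcal D_m\psi$, where $\psi$ is the incident wave.

In the tube,

$$\psi=\pi^{-1/2}e^{-r^2/2}\,e^{ixz+z^2/2}.$$

The radial factor drops out, and the remaining factor generates the Hermite polynomials. Hence $|\mathcal D_m\psi|^2=(2l+1)|d^l_{m0}|^2\,\mathrm{He}_l(x)^2/4\pi^2$. The density of states is $1/\pi x$, and Eq. (1) gives Eq. (3).

In the layer,

$$\psi=\pi^{-1/4}e^{-\delta^2/2}\,e^{i\mathbf k\cdot\boldsymbol\rho}\,\big\langle e^{i(p-i\delta)z}\big\rangle_p .$$

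This is an average of plane waves, on each of which $\mathcal D_m$ returns $\mathcal Y^*_{lm}$. We rotate $\mathcal Y_{lm}$ to the trap axis and average over the direction of $\mathbf k$, which removes the cross terms in $j$. The density of states is $1/2\pi$, and Eq. (1) gives Eq. (2).

The threshold laws follow at once. In the layer, $A_j=O(x^{|j|})$ and $A_0\to(-i)^l\mathrm{He}_l(\delta)$. Summing over $\pm m$, the rate of each line as $x\to0$ is

$$\frac1{\tau_{|m|}}=\frac{\sqrt\pi\,(2l+1)\,W_{|m|}}{\tau_*}\;\frac{e^{-\delta^2}\,|\mathrm{He}_l(\delta)+O(\eta)|^2}{|1+(a_s/a)I_0|^2}. \tag{5}$$

The weights are $W_0=|d^l_{00}|^2$ and $W_{|m|}=2|d^l_{m0}|^2$ for $m\ne0$. They sum to one, and all are positive except at finitely many angles.

Equation (5) contains no power of the energy, because zero-point motion supplies the momentum needed to cross the barrier. For even $l$ no offset is required, since $|\mathrm{He}_l(0)|=(l-1)!!$. For odd $l$ an offset is needed to break inversion symmetry. The leading coefficient is largest at a zero of $\mathrm{He}_{l+1}$, which for the $f$ wave is $\delta=(3-\sqrt6)^{1/2}=0.74$.

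In the tube no offset is needed for any $l$. To leading order in $\eta$ and $x$,

$$\frac1{\tau_{|m|}}=\frac{2(2l+1)W_{|m|}}{\tau_*}\times\begin{cases}(l!!)^2\,x, & l\text{ odd},\\[4pt] [(l-1)!!]^2\,\dfrac{x}{x^2+4a_s^2/a^2}, & l\text{ even}.\end{cases} \tag{6}$$

The frame transformation [11,12] approximates the Gaussian mode near the origin by a Bessel function. This amounts to replacing $\mathrm{He}_l(x)$ by $(x^2+2)^{l/2}P_l(x/\sqrt{x^2+2})$. The two agree for $l\le3$, which checks Eq. (3). For $l=4$ their constant terms are 3 and $3/2$. In general the frame transformation underestimates the threshold rate by the factor $(\lfloor l/2\rfloor!)^2$.

The multiplet pattern survives confinement. Line $m$ lies at $\epsilon_m=E_m+U(0)-E_{\rm zp}+O(\eta^2\hbar\omega)$, where $E_{\rm zp}$ is the zero-point energy of the trap (see Supplemental Material). The spacings are therefore preserved whenever they greatly exceed $\eta^2\hbar\omega$.

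To obtain the loss spectrum we use the standard two-step picture [14], in which the molecule is destroyed at a rate $\gamma$. Take a nondegenerate gas in $D$ free dimensions, with $k_BT\ll\hbar\omega$ and $1/\tau_m\ll\gamma\ll k_BT/\hbar$. Each sublevel contributes the Breit-Wigner loss probability $\hbar^2\gamma\tau_m^{-1}/[(\epsilon-\epsilon_m)^2+\hbar^2\gamma^2/4]$. Thermal averaging gives the loss rate per atom,

$$\Gamma_{\rm loss}=n\lambda^D\sum_{m:\ \epsilon_m>0}\frac{e^{-\epsilon_m/k_BT}}{\tau_m(\epsilon_m)}, \tag{7}$$

where $n$ is the density of the other species and $\lambda=\sqrt{2\pi\hbar^2/\mu k_BT}$.

Each line has a width of order $k_BT$. At fixed phase-space density $n\lambda^D$, its height scales as $T^{l+1/2}$ in free space. It scales as $T^{1/2}$ in a tube, and only as $1/\ln^2T$ in a layer. At fixed density, the height in a tube is independent of temperature. Cooling thus improves the resolution without the free-space penalty in hold time.

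The line strengths give a second parameter-free test, alongside the spacing ratio. In order of increasing $|m|$, Eqs. (5) and (6) predict $1:12:3$ for the triplet at $\theta=45^\circ$, and $4:3:15:5$ for the quartet at $\cos^2\theta=1/3$. In a layer without offset, odd $l$ couples through $j=\pm1$, at a rate proportional to $\epsilon$. Equation (2) then predicts $6:1:10:15$ for the quartet when the field lies in the plane.

For $^{85}$Rb-$^{87}$Rb we take $\omega/2\pi=100$ kHz. Then $a=48.5$ nm and $\beta_6/a=0.18$, where $\beta_6$ is the van der Waals length. Scaling the broad-resonance times of Ref. [3] gives $\tau_*=6.1$ ms for $l=2$ and $\tau_*=18$ s for $l=3$. Table I lists the resulting tunneling times.

**Table I.** Tunneling times at two values of $\epsilon/k_B$. For a given line in a trap, divide the entry by $W_{|m|}$. The layer entries keep only $j=0$ and omit the correction (4). For $a_s\approx200$ a.u., that correction roughly doubles the $d$-wave layer entries.

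| Geometry | $l$ | 400 nK | 40 nK |
|---|---|---|---|
| free space | 2 | 0.54 s | $1.7\times10^2$ s |
| layer, $\delta=0$ | 2 | 0.82 ms | 0.70 ms |
| free space | 3 | $9.5\times10^3$ s | $3.0\times10^7$ s |
| tube | 3 | 0.39 s | 1.1 s |
| layer, $\delta=0.74$ | 3 | 0.94 s | 0.77 s |

In tubes at $\cos^2\theta=1/3$ and 400 nK, the four $f$-wave lines have tunneling times of 2.6, 3.5, 0.70 and 2.1 s. These are comparable to the 1.6-s hold time that revealed the triplet, and they shorten as $\omega^{-3}$. For $n=1\ \mu\mathrm m^{-1}$, Eq. (7) gives peak loss rates of 0.05 to 0.27 s$^{-1}$. A free-space $\pm m$ pair at the same temperature and three-dimensional density gives 0.005 s$^{-1}$, and that value falls as $T^2$.

These predictions have limits. The error bounds are proved for a finite-range interaction in a harmonic trap. Applying them to Rb treats $\beta_6$ as the range and neglects lattice anharmonicity and the 1% difference between the two trap frequencies. The spin-spin interaction also admixes lower partial waves, which changes the strengths of the lines with $|m|\le l-2$. The two outermost lines, which are the hardest to see in free space, have no such admixture. The time $\tau_*$ still grows rapidly with $l$, and we have not calculated the background three-body loss against which the lines must be detected.

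In conclusion, the time and temperature requirement for observing a high partial-wave multiplet belongs to free-space collisions. In a layer or a tube, the tunneling time of every line is set by the confinement, with a threshold exponent that does not depend on $l$. This extends the $d$-wave triplet to much lower temperatures and brings the $f$-wave tunneling times within experimental hold times.

## Supplemental Material

We use $\hbar=\mu=\omega=1$. The interaction occupies the ball $r\le\eta$, with $V=\eta^{-2}v(r/\eta)$ for a fixed function $v$. We let $\eta\to0$ at fixed $l$ and $\delta$. All estimates are uniform in $0<x\le1$.

**Green function.** Let $G=(H_0-E-i0)^{-1}$, with $E=E_{\rm zp}+x^2/2$, and let $s=|\mathbf r-\mathbf r'|$. The open channels $\psi_j$ and a singular factor $\sigma$ are as follows.

- Layer: $\psi_j=\pi^{-1/4}e^{-(z-\delta)^2/2}J_j(x\rho)e^{ij\varphi}$, and $\sigma=i/2-(\ln x)/\pi$.
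- Tube: the two waves $\pi^{-1/2}e^{-\rho^2/2}\cos xz$ and $\pi^{-1/2}e^{-\rho^2/2}\sin xz$, and $\sigma=i/x$.

We claim that, on the ball,

$$G=\frac1{2\pi s}+\sigma\sum_j\psi_j(\mathbf r)\psi_j^*(\mathbf r')+F(\mathbf r,\mathbf r')+\sum_{q\ge0}S_q . \tag{S1}$$

Here $F$ is smooth, with uniformly bounded derivatives. The kernel $S_q$ is $O(\eta^{q+1})$ and changes the angular momentum by at most $q$.

To prove this, write $G=\int_0^1e^{(E-H_0)t}dt+e^{E-H_0}G$. The eigenfunction expansion of the second term is exponentially damped, so its kernel is smooth. Only the lowest mode is singular as $x\to0$. Its singular part is $\sigma\cos x(z-z')$ in the tube and $\sigma J_0(x|\boldsymbol\rho-\boldsymbol\rho'|)$ in the layer, times the mode functions. This is the second term of (S1), and the remainder belongs to $F$.

For the first term we use Mehler's kernel. In the layer,

$$e^{-H_0t}(\mathbf r,\mathbf r')=N_t\,e^{-s^2/2t-\delta b}\,e^{Q_t},\qquad Q_t=-\tfrac\alpha2(z^2+z'^2)+\kappa zz'+b(z+z'),$$

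where

$$N_t=(2\pi t)^{-D/2}(2\pi\sinh t)^{-(3-D)/2},$$

$$\alpha=\coth t-\frac1t,\qquad\kappa=\frac1{\sinh t}-\frac1t,\qquad b=\delta\tanh\frac t2 .$$

For the tube, replace $z$ by $\boldsymbol\rho$ and set $\delta=0$.

Expand $e^{Q_t}$ in homogeneous polynomials of degree $q$ in $(\mathbf r,\mathbf r')$. The $q=0$ term integrates to $1/2\pi s$, a constant that we put into $F$, and an isotropic remainder $S_0=O(s)$.

Since $\alpha$, $\kappa$ and $b$ are $O(t)$, each term with $q\ge1$ is $O(t\eta^q)$, with coefficients summable in $q$. In these terms, write $e^{-s^2/2t}=1-(1-e^{-s^2/2t})$. The 1 gives a convergent, smooth contribution to $F$. The rest defines $S_q$ and is bounded by

$$C\eta^q\int_0^1t^{-1/2}\min(1,\eta^2/t)\,dt=O(\eta^{q+1}).$$

The integrand of $S_q$ is a polynomial of degree $q$ times a rotational invariant, so its tensor rank is at most $q$. This proves (S1).

**Coupling amplitude.** Let $\hat G$ be $G$ without the $\sigma$ term. We first solve $\hat\Psi=\psi-\hat GV\hat\Psi$ for one channel $\psi$.

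The desired component is only of order $\eta^l$, so errors from lower partial waves must be controlled separately. Let $\Pi_L$ project on partial wave $L$, and let $\|\cdot\|$ be the root-mean-square norm on the ball. Define

$$\|f\|_*=\sum_{L<l}\eta^{-L}\|\Pi_Lf\|+\eta^{-l}\|\Pi_{\ge l}f\|.$$

A kernel of size $\eta^n$, composed with $V$, has ordinary norm $O(\eta^{n+1})$. The terms of $\hat GV$ then behave as follows in the weighted norm.

(i) Let $G_f=1/2\pi s$. The operator $\Omega=(1+G_fV)^{-1}$ exists because the background is nonresonant. It is scale invariant and commutes with every $\Pi_L$, so it is uniformly bounded.

(ii) The operator $S_qV$ has ordinary norm $O(\eta^{q+2})$. Raising $L$ by at most $q$ costs at most $\eta^{-q}$. Hence $\sum_qS_qV=O(\eta^2)$.

(iii) A Taylor term of $F$ with degrees $n$ in $\mathbf r$ and $n'$ in $\mathbf r'$ connects $L'$ to $L$ only if $n-L$ and $n'-L'$ are even and nonnegative. Composed with $V$, it has weighted norm of order

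$$\eta^{\,1+n-\min(L,l)+n'+\min(L',l)}.$$

This is $O(\eta^2)$ unless $n'=0$ and $n=L\le l$.

Let $\psi^h$ and $u$ be the parts of the Taylor series of $\psi$ and $F(\mathbf r,0)$ made of terms $r^LY_{LM}$ with $L\le l+1$. Then $\|\psi-\psi^h\|_*=O(\eta^2)$. By (ii) and (iii),

$$(\hat G-G_f)Vf=u\int Vf\,d^3r+O(\eta^2)\|f\|_* .$$

The first term is $O(\eta)$, so the Neumann series converges and

$$\hat\Psi=\Omega(\psi^h-cu)+O(\eta^2),\qquad c=\int V\hat\Psi\,d^3r .$$

The definition of the scattering length is $\int V\,\Omega1\,d^3r=2\pi a_s$. Therefore

$$c=\frac{2\pi a_s\,\psi(0)}{1+2\pi a_sF(0,0)}+O(\eta^3).$$

The functional $\sqrt Z\langle\chi_m|\Omega|\,\cdot\,\rangle$ sees only the partial wave $(l,m)$. On harmonic polynomials it equals $g\mathcal D_m$, because the same functional defines $g$ in free space. Thus

$$\sqrt Z\,\langle\chi_m|\hat\Psi\rangle=g\big[\mathcal D_m\psi-c\,\mathcal D_mF(\cdot,0)+O(\eta^2)\big]. \tag{S2}$$

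In channels without an $s$ wave, $c=0$ by symmetry. There $\psi$ and its derivatives are $O(x^{|j|})$ in the layer and $O(x)$ in the tube. By linearity, the error carries the same factor.

We now restore $\sigma$. The background conserves $j$, and also parity in the tube, so the omitted term has rank one in each sector. This gives exactly

$$\Psi=\frac{\hat\Psi}{1+\sigma K},\qquad K=\langle\psi|V|\hat\Psi\rangle. \tag{S3}$$

Without an $s$ wave, $\sigma K=O(\eta^3)$. With one, $K=\psi(0)c+O(\eta^3)$ is positive and of order $\eta$. Since $\mathrm{Re}\,\sigma\ge0$, we have $|\sigma K|\le|1+\sigma K|$. The error in $K$ therefore changes the denominator only by a relative $O(\eta^2)$, even at threshold.

Set $\mathcal G(\mathbf r)=F(\mathbf r,0)+\sigma\psi_0(\mathbf r)\psi_0(0)$, where $\psi_0$ is the channel containing the $s$ wave. Equations (S2) and (S3) combine into

$$\frac{M_m}g=\frac{[1+2\pi a_s\mathcal G(0)]\,\mathcal D_m\psi_0-2\pi a_s\psi_0(0)\,\mathcal D_m\mathcal G+O(\eta^2)}{1+2\pi a_s\mathcal G(0)} .$$

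The $\sigma$ terms cancel in the numerator, which is therefore bounded as $x\to0$. Removing the common factor $\psi_0(0)\sqrt{(2l+1)/4\pi}\;d^l_{m0}$ gives Eq. (4). The $\sigma$ term of $I_0=2\pi\mathcal G(0)$ gives the singularities quoted after that equation.

**Background integrals.** Apply $\mathcal D_m$ to Mehler's kernel at $\mathbf r'=0$. The radial Gaussian drops out, leaving

$$I_0=2\pi\int_0^\infty\!\big[N_te^{Et-\delta b}-(2\pi t)^{-3/2}\big]dt,\qquad I_l=2\pi\int_0^\infty\!N_te^{Et-\delta b}\,h_l(t)\,dt. \tag{S4}$$

Here $h_l=(-i)^l\alpha^{l/2}\mathrm{He}_l(b/\sqrt\alpha)$ in the layer, and $h_l=\alpha^{l/2}\mathrm{He}_l(0)$ in the tube. The integrals converge for $E<E_{\rm zp}$ and are continued to $E+i0$. For $\delta=0$, $I_0$ is the known $s$-wave confinement function [5].

As a check, consider $l=2$ in the tube. Expanding $1/\sinh t$ in exponentials gives Hurwitz zeta functions,

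$$I_0=\zeta(\tfrac12,w),\qquad I_2=-6\zeta(-\tfrac12,w)-E\,\zeta(\tfrac12,w),\qquad w=-\tfrac{x^2}4-i0 .$$

Then $A_0I_0-I_2=\tfrac32x^2\zeta(\tfrac12,w)+6\zeta(-\tfrac12,w)$. The lowest-mode terms of the two series cancel, as required.

**Line positions.** The open channel shifts the closed states by $-\langle\chi|(1+GV)^{-1}G|\chi\rangle$, whose natural size is $\eta^{-2}$. Compare $\hat G$ with the free Green function at energy $E-U(0)$. Their terms linear in $s$ agree. The difference thus consists of a smooth kernel, an isotropic $O(\eta^3)$ kernel, and the $S_q$ with $q\ge1$.

Within the $l$ wave, these terms have relative size $O(\eta^4)$. Indeed, $S_1$ is odd and has no such element, and the smooth kernel contributes $O(\eta^{2l+1})$. Elements connecting the $l$ wave to other waves are $O(\eta^3)$ and must occur twice. The shift therefore differs from its free-space value by $O(\eta^2)$.

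The $\sigma$ term adds $Z|\langle\chi|\hat\Psi\rangle|^2\,|\sigma/(1+\sigma K)|=O(\eta^{2l-2})$, since $g^2=O(\eta^{2l-1})$. For $l\ge2$ this is also $O(\eta^2)$. Finally, the free-space shift is linear in energy up to $O(\eta^2)$, and its slope defines $Z$. The closed states themselves are raised by $U(0)+O(\eta^2)$. Together these estimates give the positions $\epsilon_m$ stated in the main text.
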